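\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{rem}{\vspace{3mm}\noindent{\bf Remark.}}{\vspace{3mm}}

\newcommand{\Pf}{\noindent {\it Proof}}
\newcommand{\ed}{\qed\vspace{3mm}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Af}{{\mathbb A}_f}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\Sch}{{\mathcal S}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\MS}{\operatorname{MS}}
\newcommand{\Sym}{\operatorname{Sym}}
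\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Eis}{\operatorname{Eis}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\de}{\delta}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Th}{\Theta}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\vp}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title[A presentation of the algebra of modular forms]{$A_\infty$-relations between Eisenstein-Kronecker series and a presentation of the algebra of modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

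\begin{abstract}
We describe by generators and relations the algebra of modular forms of all levels, with the cusp forms of weight one left out. The generators are the division values of the Weierstrass functions, and the only nonlinear relation is the Frobenius-Stickelberger identity. It follows that the quadratic identities coming from the $A_\infty$-structure of an elliptic curve, together with the linear ones, imply every polynomial identity between Eisenstein-Kronecker series at torsion points. We also find all algebraic relations between Weierstrass functions of rational linear forms in several variables. The proof uses modular symbols for $\GL_3$ and $\SO(2,2)$.
\end{abstract}

\maketitle

\section*{Introduction}

For $\tau$ in the upper half-plane put $\La=\Z+\Z\tau$, $A=\Im(\tau)/\pi$ and $\lan z,w\ran=\exp[(z\ov w-w\ov z)/A]$. For $a\ge0$ and $b>0$, the {\it Eisenstein-Kronecker number} $e^*_{a,b}(z,w)$ is the value at $s=0$ of the analytic continuation of
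$$\sum_{\la\in\La\setminus\{-z\}}\frac{(\ov z+\ov\la)^a}{(z+\la)^b\,|z+\la|^{2s}}\lan\la,w\ran$$
(see \cite[ch.\ VIII]{Weil}, \cite{BK}). The first examples are $e_2^*=e^*_{0,2}(0,0)$ and $Z(z)=e^*_{0,1}(z,0)$. One has $Z(0)=0$ and $Z(z)=\zeta(z)-e_2^*z-\ov z/A$ for $z\notin\La$, where $\zeta$ is the Weierstrass zeta-function.

Polishchuk \cite{P-EK} identified these numbers with the structure constants of an $A_\infty$-algebra attached to the curve $\C/\La$. The $A_\infty$-axioms gave him a family of quadratic identities between them \cite[Prop.\ 2.3.1]{P-EK}, which we call the {\it $A_\infty$-relations}.

The case of arithmetic interest is that of torsion points, $z,w\in\La_\Q=\Q+\Q\tau$. Then $A^{-a}e^*_{a,b}(z,w)$ is a nearly holomorphic modular form in $\tau$, and its values at CM points give critical values of Hecke $L$-functions. These forms satisfy a great many polynomial identities, simply because spaces of modular forms are small. In this paper we prove that the $A_\infty$-relations account for all of them. In fact we obtain a presentation of the algebra of modular forms itself, in which only the simplest $A_\infty$-relation is used.

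Let $M_k=\bigcup_N M_k(\Ga(N))$ be the space of holomorphic modular forms of weight $k$ and arbitrary level, and let $\Eis_1\sub M_1$ be the subspace of Eisenstein series. Consider the graded algebra
$$\MM=\C\oplus\Eis_1\oplus M_2\oplus M_3\oplus M_4\oplus\cdots$$
Using the basis $(1,\tau)$ we regard the group $\Om=\La_\Q/\La$ as independent of $\tau$. On its $N$-torsion subgroup $\Om[N]$ the expression $\lan Nw,z\ran$ is the Weil pairing, which does not depend on $\tau$ either.

\medskip

\noindent
{\bf Theorem A}. {\it Let $\RR$ be the commutative $\C$-algebra with generators $Z_z$ ($z\in\Om$) of weight $1$ and $\wp_z$ ($z\in\Om\setminus\{0\}$) of weight $2$, and with the defining relations
\begin{align}
&Z_{-z}=-Z_z,\qquad \wp_{-z}=\wp_z; \tag{R1}\label{R1}\\
&Z_z=\frac1N\sum_{w\in\Om[N]}\lan Nw,z\ran Z_w\qquad\text{for } N\ge1,\ z\in\Om[N];\tag{R2}\label{R2}\\
&(Z_{z_1}+Z_{z_2}+Z_{z_3})^2=\wp_{z_1}+\wp_{z_2}+\wp_{z_3}\qquad\text{for } z_1+z_2+z_3=0,\ z_i\ne0.\tag{R3}\label{R3}
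\end{align}
Then $Z_z\mapsto Z(z)$, $\wp_z\mapsto\wp(z)$ defines an isomorphism $\RR\simeq\MM$.}

\medskip

Here \eqref{R2} is the functional equation $e^*_{0,1}(z,0)=e^*_{0,1}(0,z)$, and \eqref{R3} is the identity of Frobenius and Stickelberger. The surjectivity of $\RR\to\MM$ is a theorem of Khuri-Makdisi \cite[Thm.\ 5.1]{KM}, which we use. The new assertion is that there are no other relations, in any weight.

\medskip

\noindent
{\bf Corollary B}. {\it (i) The algebra $\MM$ is quadratic: the kernel of $\Sym(\Eis_1)\to\MM$ is generated by quadrics.

\noindent
(ii) The ideal of all polynomial relations between the functions $A^{-a}e^*_{a,b}(z,w)$ of $\tau$, where $a\ge 0$, $b>0$ and $z,w\in\La_\Q$, is generated by linear relations and by the $A_\infty$-relations.}

\medskip

The linear relations needed in (ii) are the classical ones: additivity and homogeneity of lattice sums, and the functional equation (see Sec.\ \ref{lin-sec}).

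Theorem A extends to functions of several variables. We view an element of the group $\Om_n=\Om\oplus\Q t_1\oplus\cdots\oplus\Q t_n$ as a point of $\C/\La$ depending on $\tau$ and on complex variables $t_1,\ldots,t_n$.

\medskip

\noindent
{\bf Theorem C}. {\it The ideal of all polynomial relations between the functions $Z(z)$, $z\in\Om_n$, and $\wp(z)$, $z\in\Om_n\setminus\{0\}$, is generated by \eqref{R2}, by \eqref{R1} and \eqref{R3} with arguments in $\Om_n$, and by the distribution relations $\sum_{Nu=z}Z_u=NZ_z$, where $z\in\Om_n$, $N\ge1$.}

\medskip

Note that the quadrics coming from \eqref{R3} are known to cut out modular curves of prime level as schemes. This was proved for $X_1(p)$ by Borisov, Gunnells and Popescu \cite{BGP}, and for $X(p)$ by Pa\c{s}ol \cite{Pasol}. Such results determine the ideal of relations only up to saturation. In level one, the linear relations between products of two Eisenstein series were determined in \cite{HST} (see also \cite{Pasol}). Also in level one, Bachmann and van Ittersum \cite{BI} derived from the quadratic recurrence that a product of three Eisenstein series is a combination of products of two. In higher level the corresponding spanning statement is known by Rankin's method \cite{RX}.

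It is essential in Theorem A to take all levels together. For a large prime $p$, the relations \eqref{R1}--\eqref{R3} that involve only $\Om[p]$ do not imply all identities of level $p$, even in weight $2$ (see the Remark at the end of the paper). We give no bound for the auxiliary level.

Now let us describe the proof. First we construct formal versions of all the Eisenstein-Kronecker series in $\RR[e]$, where $e$ stands for $e_2^*$, and show that they satisfy the linear relations and the Fay identity. We filter $\RR[e]$ by the number of such series in a product. A functional on the $m$th graded piece gives a modular symbol for $\GL_m$. For $m=3$ its Hecke eigenvalues are incompatible with a parity condition, so the graded pieces with $m\ge3$ vanish (Proposition \ref{three-prop}). For $m=2$ the functional equation enlarges the symmetry from $\GL_2$ to $\operatorname{O}(2,2)$. The local theta correspondence then bounds the graded piece in terms of cusp forms (Proposition \ref{two-prop}). The resulting upper bound for the size of $\RR[e]$ equals the lower bound given by Khuri-Makdisi's theorem.

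The link between products of Eisenstein series and modular symbols is due to Borisov and Gunnells \cite{BG}. The symbols of Sec.\ \ref{symb-sec} are formal versions of those in \cite{Pasol} and \cite{BCG}; for their relation to theta lifts see \cite{Bran}. The use of the cohomology of $\GL_m$ to control a depth filtration follows Goncharov \cite{Gon}. In level one, the two copies of $\SL_2$ in Sec.\ \ref{two-sec} are visible in Zagier's formula \cite{Zagier} for a product of two Kronecker functions.

\section{Formal Eisenstein-Kronecker series}

\subsection{The Kronecker function and the $A_\infty$-relations}

Put $\theta(x)=\exp(-e_2^*x^2/2)\sigma(x)$, where $\sigma$ is the Weierstrass sigma-function, so that $Z(z)=\theta'(z)/\theta(z)-\ov z/A$. The function
$$\Th_z(x,y)=\exp(-y\ov z/A)\,\frac{\theta(z+x+y)}{\theta(z+x)\,\theta(y)}$$
depends only on $z$ modulo $\La$. By \cite[Thm.\ 1.17]{BK} (see also \cite[Prop.\ 1.2.2]{P-EK}), it has the expansion
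\begin{equation}\label{exp-eq}
\Th_z(x,y)=\frac{\de(z)}{x}+\frac1y+\sum_{a,b\ge0}g_{a,b}(z)x^by^a,
\end{equation}
where $g_{a,b}(z)=(-1)^{a+b}e^*_{a,b+1}(z,0)/(a!A^a)$, and $\de$ is the characteristic function of the zero element. For $z\notin\La$ we can write
$$\Th_z(x,y)=\theta(y)^{-1}\exp\Bigl(yZ(z)-\int_x^{x+y}\!\!\int_0^s(\wp(z+t)+e_2^*)\,dt\,ds\Bigr).$$
Hence $g_{a,b}(z)$ is a polynomial in $Z(z)$, $\wp(z)$, $\wp'(z)$, $e_2^*$, $e_4$, $e_6$, where $e_{k}=\sum_{\la\ne0}\la^{-k}$. Similarly, $g_{a,b}(0)$ is a polynomial in $e_2^*$, $e_4$, $e_6$. For example,
\begin{equation}\label{low-eq}
g_{0,0}(z)=Z(z),\quad 2g_{1,0}(z)=Z(z)^2-\wp(z),\quad g_{0,1}(z)=-\wp(z)-e_2^*,\quad g_{0,1}(0)=-e_2^*.
\end{equation}
The functions $\Th_z$ are odd and satisfy the Fay identity:
\begin{equation}\label{odd-eq}
\Th_{-z}(-x,-y)=-\Th_z(x,y),
\end{equation}
\begin{equation}\label{Fay-eq}
\Th_z(x,y)\Th_{z'}(x',y')=\Th_{z+z'}(x+x',y)\Th_{z'}(x',y'-y)+\Th_z(x,y-y')\Th_{z+z'}(x+x',y').
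\end{equation}

Now let $H$ be an abelian group and $R$ a commutative $\C$-algebra. By a {\it Fay system} on $H$ with values in $R$ we mean a collection of series $(\Th_z)_{z\in H}$ of the form \eqref{exp-eq}, with $g_{a,b}(z)\in R$, which satisfies \eqref{odd-eq} and \eqref{Fay-eq}. Multiplication by $\exp(cxy)$, where $c\in R$, takes Fay systems to Fay systems. Applying \eqref{Fay-eq} to the product $\Th_z(x,y+y')\Th_{z'-z}(x'-x,y')$ we get a second form of the Fay identity:
\begin{equation}\label{Fay2-eq}
\Th_z(x,y)\Th_{z'}(x',y')=\Th_z(x,y+y')\Th_{z'-z}(x'-x,y')+\Th_{z-z'}(x-x',y)\Th_{z'}(x',y+y').
\end{equation}

The polar parts $\de(z)/x+1/y$ satisfy \eqref{Fay-eq} by themselves, and the terms linear in $g$ combine into divided differences. Thus \eqref{Fay-eq} is an identity of power series. Setting $x=0$, $y'=y$ in it and taking the coefficient of $(x')^by^a$, we obtain
\begin{equation}\label{ainf-eq}
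\begin{split}
&\de_{b,0}\,g_{a+1,0}(z)+g_{a+1,b}(z')+(a+1)g_{a+1,b}(z+z')\\
&\quad-\de(z')g_{a,b+1}(z)-(b+1)\de(z)g_{a,b+1}(z')-\de_{a,0}\de(z+z')g_{0,b+1}(z')\\
&=g_{0,0}(z)g_{a,b}(z+z')+\sum_{b_1+b_2=b}g_{0,b_1}(z')g_{a,b_2}(z+z')-\sum_{a_1+a_2=a}g_{a_1,0}(z)g_{a_2,b}(z').
\end{split}
\end{equation}
These are exactly the $A_\infty$-relations of \cite[Prop.\ 2.3.1]{P-EK} with $w=w'=0$. (The function $g^*_{a,b}(z,0)$ used there equals $-a!b!\,g_{a,b}(z)$.)

\subsection{Existence and uniqueness of Fay systems}

\begin{lem}\label{five-lem}
Let $d_{ij}=d_{ji}$, for distinct $i,j\in\{1,\ldots,5\}$, be elements of a $\Q$-vector space. Then each $d_{ij}$ is a universal linear combination of the ten sums $d_{ij}+d_{jk}+d_{ki}$.
\end{lem}

\Pf . Label each triple by the complementary pair. The matrix of the system becomes the adjacency matrix of the Petersen graph, whose eigenvalues are $3$, $1$ and $-2$.
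\ed

\begin{lem}\label{rigid-lem}
Assume that $H$ has at least five elements.

\noindent
(i) Fix $n\ge1$. Let $d_{a,b}$, for $a+b=n$, be functions from $H$ to a $\C$-vector space, with $d_{a,b}(-z)=(-1)^{n+1}d_{a,b}(z)$. Assume that the left-hand side of \eqref{ainf-eq}, with $d$ in place of $g$, vanishes whenever $a+b=n-1$. If $n\ge2$ then all $d_{a,b}$ are zero. If $n=1$ then $d_{0,1}(z)=c$ and $d_{1,0}(z)=\de(z)c$ for some $c$.

\noindent
(ii) Two Fay systems on $H$ with the same $g_{0,0}$ differ by a factor $\exp(cxy)$.
\end{lem}

\Pf . (i) First take the equations in which $z$, $z'$ and $z+z'$ are nonzero. For $b\ge1$ they say that $d_{a+1,b}(z')=-(a+1)d_{a+1,b}(z'')$ for all distinct nonzero $z',z''$. Hence $d_{a+1,b}$ is constant on $H\setminus\{0\}$, and the constant is zero. For $b=0$ they say that $d=d_{n,0}$ satisfies
$$d(z_1)+d(z_2)+(-1)^{n+1}n\,d(z_3)=0$$
for all nonzero $z_1,z_2,z_3$ with zero sum. If $n\ge3$, the three equations obtained by permuting the $z_i$ are independent, so $d(z_i)=0$. If $n=2$, they give $d(z_1)=d(z_2)$. Then for $z\neq0$ and $z'\ne0,\pm z$ we get $d(z)=d(z')=d(-z)=-d(z)$. If $n=1$, we apply Lemma \ref{five-lem} to $d(p_i-p_j)$ for five distinct points $p_i\in H$. In all cases $d_{a,b}(z)=0$ for $a\ge1$, $z\ne0$.

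Now the equations with $z=0\ne z'$, with $z'=0\ne z$, and with $z=z'=0$, $a=0$, become
\begin{align*}
&\de_{b,0}\,d_{a+1,0}(0)=(b+1)d_{a,b+1}(z'),\qquad d_{a+1,b}(0)=d_{a,b+1}(z),\\
&(\de_{b,0}+2)d_{1,b}(0)=(b+3)d_{0,b+1}(0).
\end{align*}
For $n\ge2$ they show successively that $d_{0,n}$ vanishes on $H\setminus\{0\}$, that $d_{a,b}(0)=0$ for $a\ge1$, and that $d_{0,n}(0)=0$. For $n=1$ they give the assertion with $c=d_{1,0}(0)$.

\noindent
(ii) By \eqref{ainf-eq}, the lowest degree part of the difference of two such systems satisfies the assumptions of (i). In degree $1$ it is $c(x+\de(z)y)$, which is removed by the factor $\exp(cxy)$. After that the systems agree in every degree.
\ed

\begin{prop}\label{exist-prop}
Let $H$ be an infinite abelian group. Assume that elements $Z_z$, $\wp_z$ of a commutative $\C$-algebra $R$ satisfy \eqref{R1} and \eqref{R3} with arguments in $H$, and let $e\in R$. Then there is a unique Fay system on $H$ with
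$$g_{0,0}(z)=Z_z,\qquad g_{0,1}(0)=-e,\qquad g_{0,1}(z)=-\wp_z-e\ \text{ for } z\ne0.$$
Its coefficient $g_{a,b}(z)$ is a polynomial of weight $a+b+1$ in the given elements, where $e$ has weight $2$.
\end{prop}

\Pf . Uniqueness follows from Lemma \ref{rigid-lem}(ii). For a finite set $I$, consider functions of an arbitrary lattice in $\C$ and of points $(p_i)_{i\in I}$, distinct modulo the lattice. Let $\TT_I$ be the algebra of such functions generated by $e_2^*$, $e_4$, $e_6$ and by the values $Z_{ij}$, $\wp_{ij}$, $\wp'_{ij}$ of $Z$, $\wp$, $\wp'$ at $p_i-p_j$.

We claim that for $|I|\ge4$ the elements $e_2^*$, $Z_{ij}$, $\wp_{ij}$ generate $\TT_I$. Indeed, the addition formula for $\zeta$ gives
$$\wp'_{ij}+\wp'_{kj}=-2(Z_{ij}+Z_{jk}+Z_{ki})(\wp_{ij}-\wp_{kj}).$$
Three such equations with the same $j$ determine $\wp'_{ij}$. Next, subtract the equations $(\wp')^2=4\wp^3-60e_4\wp-140e_6$ at $p_i-p_j$ and at $p_k-p_j$, and cancel $\wp_{ij}-\wp_{kj}$ using the last formula. This gives a polynomial expression for $e_4$, and then one for $e_6$.

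Let $|I|=5$. By \eqref{R3} and Lemma \ref{five-lem}, the algebra $\TT_I$ is generated by eleven elements: $e_2^*$ and $Z_{ij}$ with $i<j$. On the other hand, the six holomorphic functions $e_4$, $e_6$, $\wp_{i5}$ are algebraically independent. The five functions $e_2^*$, $Z_{i5}$ are algebraically independent over meromorphic functions, since $e_2^*$ is not holomorphic and $\ov{p_i}$, for $i\le4$, occurs only in $Z_{i5}$. Therefore $\TT_I$ is the polynomial ring in these eleven generators. (This is close to the description in \cite{LP} of the moduli of genus one curves with five marked points.)

Thus an injective map $p:I\to H$ defines a homomorphism $\rho_p:\TT_I\to R$ with $e_2^*\mapsto e$ and $Z_{ij}\mapsto Z_{p_i-p_j}$. By \eqref{R3} and Lemma \ref{five-lem}, it sends $\wp_{ij}$ to $\wp_{p_i-p_j}$. By the claim above, changing one of the five points does not affect the restriction of $\rho_p$ to the algebra of the other four. Since $H$ is infinite, we can change the points one at a time. It follows that for every $J\sub I$ the restriction of $\rho_p$ to $\TT_J$ depends only on $p|_J$. It is also compatible with relabeling and invariant under translations of $p$.

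Define $\Th_z$ as the image under $\rho_p$ of the series $\Th_{p_i-p_j}$, for any $p$ with $p_i-p_j=z$ (where $i=j$ if $z=0$). This does not depend on the choices. Each instance of \eqref{odd-eq} or \eqref{Fay-eq} involves at most three points, so it is the image of an identity in $\TT_I$.
\ed

\subsection{Linear relations and the length filtration}\label{lin-sec}

From now on $R=\RR[e]$, and $(\Th_z)_{z\in\Om}$ is the Fay system with values in $R$ given by Proposition \ref{exist-prop}. The group $\SL_2(\Z)$ acts on $R$ through its action on $\Om$. Every element of $R$ is fixed by some $\Ga(N)$, and by uniqueness the Fay system is equivariant.

\begin{lem}\label{lin-lem}
For $N\ge3$ and $z\in\Om[N]$ one has
\begin{equation}\label{Four-eq}
\Th_z(x,y)=\frac1N\sum_{w\in\Om[N]}\lan Nw,z\ran\,\Th_w(y/N,Nx).
\end{equation}
For all $M\ge1$ and $z\in\Om$ one has
\begin{equation}\label{dist-eq}
\Th_z(x,y)=\frac1M\sum_{Mu=z}\Th_u(x/M,My).
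\end{equation}
\end{lem}

\Pf . Denote the right-hand side of \eqref{Four-eq} by $\Th'_z$. It is odd, and its polar part is $\de(z)/x+1/y$. The Fourier transform of \eqref{Fay2-eq} in both indices is the identity \eqref{Fay-eq} for $\Th'$. So $\Th'$ is a Fay system on $\Om[N]$. By \eqref{R2} and Lemma \ref{rigid-lem}(ii), $\Th'=\exp(cxy)\Th$. The operation $\Th\mapsto\Th'$ is an involution commuting with multiplication by $\exp(cxy)$. Hence $2c=0$, which proves \eqref{Four-eq}. Comparing \eqref{Four-eq} for $N$ and for $NM$, and inverting the Fourier transform on $\Om[N]$, we get \eqref{dist-eq}.
\ed

Let $\Sch$ be the span of the characteristic functions $\one_{z+N\La}$ on $\La_\Q$. We identify it with the Schwartz space of $\La\ot\Af$, where $\Af$ is the ring of finite adeles. Put $(c\vp)(\la)=\vp(c^{-1}\la)$ and $\wh\vp(\mu)=\int\vp(\la)\lan\mu,\la\ran d\la$, where $\int\one_\La=1$. By \eqref{dist-eq}, the rule
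$$\Th(\one_{z+N\La};x,y)=N^{-1}\Th_{z/N}(x/N,Ny)$$
extends by linearity to $\Sch$. We denote by $g_{a,b}(\vp)\in R$ the coefficient of $x^by^a$ in $\Th(\vp;x,y)$. Then
\begin{equation}\label{hom-eq}
\Th(c\vp;cx,c^{-1}y)=c^{-1}\Th(\vp;x,y)\quad\text{for } c\in\Q^*,
\end{equation}
\begin{equation}\label{func-eq}
\Th(\wh\vp;y,x)=\Th(\vp;x,y).
\end{equation}
Indeed, \eqref{hom-eq} follows from the definition and \eqref{odd-eq}. For $\vp=\one_{z+\La}$ the identity \eqref{func-eq} is \eqref{Four-eq}. The general case follows from \eqref{hom-eq}, since $\wh{c\vp}$ is $c^{-2}$ times the dilation of $\wh\vp$ by $c^{-1}$.

For the classical Fay system, $(-1)^{a+b}a!A^ag_{a,b}(\vp)$ is the regularized sum of $\vp(\la)\ov\la^a\la^{-b-1}$. It equals $e^*_{a,b+1}(z,w)$ when $\vp(\la)=\one_{z+\La}(\la)\lan\la-z,w\ran$, and such functions span $\Sch$. The linear relations meant in Corollary B are linearity in $\vp$, \eqref{hom-eq} and \eqref{func-eq}.

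The elements $g_{a,b}(\vp)$ generate $R$. Let $F_m\sub R$ be the span of products of at most $m$ of them. We put $\gr_m=F_m/F_{m-1}$ and denote by $\gr_{m,k}$ its part of weight $k$.

\section{Calculation of the associated graded algebra}

\subsection{Modular symbols}\label{symb-sec}

The space $\Sch^{\ot m}$ consists of functions on $\Af^m\ot\La$, and $\GL_m(\Af)$ acts on it by $(g\Phi)(\la)=\Phi(g^{-1}\la)$. Let $x$ and $y$ be columns of $m$ variables. Define a linear map $E:\Sch^{\ot m}\to\gr_m[[x,y]]$ by
$$E(\vp_1\ot\cdots\ot\vp_m;x,y)=\prod_{i=1}^m\Bigl(\sum_{a,b\ge0}g_{a,b}(\vp_i)x_i^by_i^a\Bigr).$$
Its coefficients span $\gr_m$. For $g\in\GL_m(\Q)$ put
\begin{equation}\label{slash-eq}
(E|g)(\Phi;x,y)=\det(g)\,E(g\Phi;gx,g^{-t}y),
\end{equation}
where $g^{-t}$ is the inverse transpose. This is a right action.

Let $\St_m$ be the Steinberg module of $\GL_m(\Q)$. By \cite[Sec.\ 3]{LS}, it is generated by symbols $[\ell_1,\ldots,\ell_m]$, where the $\ell_i$ are nonzero linear forms on $\Q^m$. The defining relations say that the symbol is alternating, is unchanged by rescaling the $\ell_i$, vanishes if they are dependent, and satisfies $\sum_i(-1)^i[\ell_0,\ldots,\wh{\ell_i},\ldots,\ell_m]=0$.

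\begin{lem}\label{St-lem}
There is a linear map on $\St_m$ sending $[\ell_1,\ldots,\ell_m]$ to $E|g$ whenever the $\ell_i$ are the rows of an invertible matrix $g$. The resulting map
$$\St_m\ot\Sch^{\ot m}\to\gr_m[[x,y]]$$
is $\GL_m(\Q)$-equivariant, where $\ga$ acts on power series by $(\ga P)(x,y)=\det(\ga)^{-1}P(\ga^{-1}x,\ga^ty)$.
\end{lem}

\Pf . By \eqref{hom-eq}, $E|t=E$ for diagonal $t$. By commutativity, $E|w=\sgn(w)E$ for a permutation matrix $w$. The terms of \eqref{Fay-eq} that contain a polar part have coefficients in $F_1$. So the Fay identity gives
\begin{equation}\label{Manin-eq}
E=E\Big|\begin{pmatrix}1&1\\0&1\end{pmatrix}+E\Big|\begin{pmatrix}1&0\\1&1\end{pmatrix}
\end{equation}
in the first two coordinates. This is the relation $[\ell_1,\ell_2,\ldots]=[\ell_1+\ell_2,\ell_2,\ldots]+[\ell_1,\ell_1+\ell_2,\ldots]$.

In the last defining relation of $\St_m$ we may assume that $\ell_1,\ldots,\ell_m$ is a basis and $\ell_0=\ell_1+\cdots+\ell_r$. It then says that $[\ell_1,\ldots,\ell_m]$ is the sum of the $r$ symbols in which $\ell_0$ replaces one of $\ell_1,\ldots,\ell_r$. This follows by induction on $r$, applying the three-term relation to the pair $(\ell_1+\cdots+\ell_{r-1},\ell_r)$; cf.\ \cite{KS}. The equivariance is immediate from \eqref{slash-eq}.
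\ed

For a finite-dimensional representation $W$ of $\GL_m(\Q)$, let $\MS(W)$ be the space of maps $\psi:\St_m\times\GL_m(\Af)\to W$ which are linear in the first argument, are right invariant under an open subgroup in the second, and satisfy $\psi(\ga s,\ga g)=\ga\psi(s,g)$ for $\ga\in\GL_m(\Q)$. This is an admissible representation of $\GL_m(\Af)$. Let $X$ be the symmetric space of $\SL_m({\mathbb R})$. By \cite{BS},
$$\MS(W)=\varinjlim_K H^{m-1}_c\bigl(\GL_m(\Q)\backslash(X\times\GL_m(\Af)/K),W\bigr).$$

Let $T_{p,i}$ be the Hecke operator of $\diag(p,\ldots,p,1,\ldots,1)$, where $p$ occurs $i$ times, and put
$$h_p(t)=\sum_{i=0}^m(-1)^ip^{i(i-1)/2}\,T_{p,i}\,t^i.$$
By an {\it eigensystem} we mean a system of eigenvalues of these operators for almost all $p$. By its {\it roots} at $p$ we mean the inverse roots of $h_p(t)$. For the unnormalized induction of a character $(\theta_1,\ldots,\theta_m)$ of the upper triangular subgroup, the roots are $p^{m-i}\theta_i(p)$.

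Let $W$ be the algebraic representation with highest weight $n_1\ge\cdots\ge n_m$, twisted by $\sgn(\det)^\eps$. We say that an eigensystem is of {\it Borel type} if its roots are
\begin{equation}\label{Borel-eq}
p^{n_i+m-i}\chi_i(p),\quad i=1,\ldots,m,
\end{equation}
for some Dirichlet characters with $\chi_i(-1)=(-1)^{n_i+\eps}$. The eigensystems in $H^0$ of the Borel stratum of the Borel-Serre boundary are of this type. Indeed, this $H^0$ consists of functions on $\GL_m(\Af)$ with values in the highest weight line of $W$, equivariant under the rational Borel subgroup.

For $m=2$, Eichler-Shimura theory shows that $\MS(W)$ is the direct sum of a part with eigensystems of Borel type and a cuspidal part. The latter is the multiplicity free sum of the irreducible representations of $\GL_2(\Af)$ attached to the newforms of weight $n_1-n_2+2$. By Deligne's theorem, both roots of a cuspidal eigensystem have absolute value $p^{(n_1+n_2+1)/2}$.

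For $m=3$ we need the following consequence of the standard description of boundary and interior cohomology (see \cite[ch.\ 3, 4]{HR}).

\begin{lem}\label{GL3-lem}
Let $m=3$ and $\eps=0$. For every eigensystem in $\MS(W)$ the product of the roots is $p^{n_1+n_2+n_3+3}\chi(p)$, where $\chi$ is a Dirichlet character with $\chi(-1)=(-1)^{n_1+n_2+n_3}$. Moreover, one of the following holds:

\noindent
(a) the eigensystem is of Borel type;

\noindent
(b) the absolute values of the roots are $p^{(n_1+n_2+3)/2}$ (twice) and $p^{n_3}$, or $p^{n_1+2}$ and $p^{(n_2+n_3+1)/2}$ (twice);

\noindent
(c) the roots are the Satake parameters of a cuspidal automorphic representation of $\GL_3$ (not necessarily unitary).
\end{lem}

\Pf . The first assertion comes from the action of the center. The eigensystem occurs either in the interior cohomology or in $H^1$ of the Borel-Serre boundary $\partial$.

In the first case it comes from the discrete spectrum, which for $\GL_3$ consists of cuspidal representations and characters \cite{MW}. A character can contribute only if $n_1=n_2=n_3$. Its roots then have the form \eqref{Borel-eq} with $\chi_1=\chi_2=\chi_3$ and $\chi_1^3=\chi$, so (a) holds.

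For the second case, let $P_1,P_2\supset B$ be the standard proper parabolic subgroups. We write $H^*(P)$ for the cohomology of the corresponding stratum. We have the Mayer-Vietoris sequence
$$H^0(B)\to H^1(\partial)\to H^1(P_1)\oplus H^1(P_2)\to H^1(B).$$
The first term gives (a). Let $L_i$ be the Levi quotient of $P_i$, and let ${\mathfrak n}_i$ and ${\mathfrak n}$ be the nilradicals for $P_i$ and $B$. By Kostant's theorem, $H^1({\mathfrak n}_i,W)$ is an irreducible $L_i$-module of dimension $n_1-n_3+2>1$. So it has no invariants under arithmetic subgroups, and $H^1(P_i)$ is induced from the first cohomology of the modular curves of $L_i$ with coefficients in $W^{{\mathfrak n}_i}$.

The map from $H^1(P_i)$ to $H^1(B)$ is the restriction to the boundary of these curves, followed by the inclusion of one of the two weight lines of $H^1({\mathfrak n},W)$. The lines for $i=1$ and $i=2$ are different. Hence the kernel of the last arrow is induced from the interior, that is, cuspidal, cohomology of the modular curves. This gives (b).
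\ed

\subsection{Products of three series}

\begin{prop}\label{three-prop}
One has $\gr_m=0$ for $m\ge3$.
\end{prop}

\Pf . It suffices to treat $m=3$. Suppose that $\mu$ is a nonzero functional on $\gr_{3,k}$. Composing it with the map of Lemma \ref{St-lem} we get a nonzero equivariant map
$$\beta:\St_3\ot\Sch^{\ot3}\to W,$$
where $W$ is an irreducible summand in the space of polynomials of degree $k-3$ in $x,y$. This space is a sum of tensor products of symmetric powers of the standard representation and of its dual, twisted by $\det^{-1}$. So the highest weight of $W$ is
$$(n_1,n_2,n_3)=(a-1,\,-1,\,-b-1)\quad\text{with } a,b\ge0.$$
The formula $\psi_\Phi(s,g)=\beta(s\ot g\Phi)$ defines a nonzero $\GL_3(\Af)$-equivariant map $\Sch^{\ot3}\to\MS(W)$. Choose $\Phi$ with $\psi_\Phi\ne0$.

For almost all $p$, the component of $\Phi$ at $p$ is the characteristic function of $L\times L$, where $L=\Z_p^3$. We have
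$$h_p(1)\one_{L\times L}=\sum_{i=0}^3(-1)^ip^{i(i-1)/2}\sum_{\substack{pL\sub L'\sub L\\ [L:L']=p^i}}\one_{L'\times L'}.$$
The coefficients are the values of the M\"obius function of the lattice of subspaces of $L/pL$. So the right-hand side is the characteristic function of the set of pairs of vectors that span $L/pL$, and this set is empty. Thus $h_p(1)\psi_\Phi=0$. It follows that $\MS(W)$ contains an eigensystem which has $1$ among its roots for almost all $p$. Let us go through the cases of Lemma \ref{GL3-lem}.

In case (a) the roots are $p^{a+1}\chi_1(p)$, $\chi_2(p)$ and $p^{-b-1}\chi_3(p)$, with $\chi_2$ odd. None of them equals $1$ for the infinitely many $p$ with $\chi_2(p)=-1$.

In case (b) the absolute values of the roots are among $p^{(a+1)/2}$, $p^{-b-1}$, $p^{a+1}$ and $p^{-(b+1)/2}$, so they differ from $1$.

In case (c), let $\Pi$ be the cuspidal representation and $\omega$ its central character. If the roots are $\{1,\alpha,\alpha'\}$, then the Satake parameters of $\Pi^\vee\ot\omega$ are $\{\alpha\alpha',\alpha',\alpha\}$. Therefore the isobaric sums
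$$\Pi\boxplus\omega\qquad\text{and}\qquad(\Pi^\vee\ot\omega)\boxplus1$$
have the same Satake parameters at almost all primes. By the theorem of Jacquet and Shalika \cite[Thm.\ 4.4]{JS}, they have the same cuspidal summands, so $\omega=1$. On the other hand, $\omega(p)=p^{a-b}\chi(p)$ with $\chi(-1)=(-1)^{a-b-3}$. Hence $a=b$, and $\chi$ is both trivial and odd. This contradiction finishes the proof.
\ed

\subsection{Products of two series}\label{two-sec}

Let $V=\Mat_2(\Q)$. We write its elements as pairs of columns $(u,v)$, using the identification
$$(u,v)\leftrightarrow\begin{pmatrix}u_1&-v_2\\u_2&v_1\end{pmatrix},$$
so that the determinant is $u_1v_1+u_2v_2$. The group
$$G=\{(g_1,g_2)\in\GL_2\times\GL_2\ |\ \det g_1=\det g_2\}$$
acts on $V$ by $\xi\mapsto g_1\xi g_2^{-1}$. The element $(g,\diag(1,\det g))$ acts by $(u,v)\mapsto(gu,g^{-t}v)$, and in this way we embed $\GL_2$ into $G$. Let $\varepsilon$ be the character $\sgn(\det g_1)$ of $G(\Q)$.

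The partial Fourier transform
$$\vp^\flat(u,v)=\int\vp(\la_1+u\tau)\exp(2\pi iv\la_1)\,d\la_1,$$
applied in both factors, identifies $\Sch^{\ot2}$ with the Schwartz space $\Sch(V)$ of $V\ot\Af$. Directly from the definitions, for $\vp\in\Sch$, $\Phi\in\Sch^{\ot2}$ and $g\in\GL_2(\Q)$,
\begin{equation}\label{flat-eq}
(\wh\vp)^\flat(u,v)=\vp^\flat(v,u),\qquad (g\Phi)^\flat=|\det g|^{-1}g(\Phi^\flat).
\end{equation}
The action of $\SL_2(\Af)$ on $\Sch^{\ot2}$ through $\La\ot\Af$ becomes the Weil representation on $\Sch(V)$. It commutes with the linear action of $G(\Af)$. When speaking of $\Ga(N)$-invariants in an adelic representation, we embed $\Ga(N)$ into $\SL_2(\Af)$.

We begin with a local fact.

\begin{lem}\label{theta-lem}
Let $\pi$ be an infinite-dimensional irreducible smooth representation of $\GL_2(\Q_p)$. Then the $\SL_2(\Q_p)$-module of coinvariants
$$\vartheta(\pi)=\bigl(\Sch(\Mat_2(\Q_p))\ot(\pi^\vee\boxtimes\pi)\bigr)_{G(\Q_p)}$$
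is isomorphic to the restriction of $\pi$.
\end{lem}

\Pf . The existence of the local Shimizu lifting (\cite{Shimizu}, \cite[Sec.\ 2.2]{YZZ}) means that there is a surjection $\vartheta(\pi)\to\pi$. Let $U\sub\SL_2(\Q_p)$ be the upper unipotent subgroup. Its characters are indexed by $t\in\Q_p$. The corresponding twisted Jacquet functors are exact, and a smooth representation killed by all of them is zero. So it is enough to show that each twisted Jacquet module of $\vartheta(\pi)$ has dimension at most that for $\pi$. This module is obtained by replacing $\Mat_2(\Q_p)$ with the set $\{\det=t\}$ in the definition of $\vartheta(\pi)$.

For $t\ne0$ this set is one orbit, and its stabilizer is conjugate to the diagonal $\GL_2(\Q_p)$. So the dimension is $1$, as it is for $\pi$.

For $t=0$ there are two orbits. The origin contributes nothing, since $\pi$ has no $\SL_2(\Q_p)$-coinvariants. The stabilizer of the matrix unit $e_{12}$ is the product of $U\times U$ with the torus of pairs $(\diag(a,d),\diag(d,a))$. So the orbit of rank one matrices contributes the coinvariants of this torus in $(\pi^\vee)_U\ot\pi_U$, twisted by a character. The torus module $(\pi^\vee)_U$ is cyclic: its dimension is at most $2$, and if it equals $2$ the torus does not act by scalars. Hence the contribution has dimension at most $\dim\pi_U$.
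\ed

Let $S_l(\Ga(N))$ denote the space of cusp forms of weight $l$.

\begin{prop}\label{two-prop}
For $N\ge3$ one has
$$\dim(\gr_{2,k})^{\Ga(N)}\le\sum_{2\le l\le k,\ l\equiv k\,(2)}\dim S_l(\Ga(N)).$$
\end{prop}

\Pf . {\it Step 1. The orthogonal symmetry}. We write $E=E(f;\xi)$, where $f\in\Sch(V)$ and $\xi=(x,y)\in V_\C$. By \eqref{flat-eq}, the action \eqref{slash-eq} extends to $G(\Q)$ by the formula
$$(E|h)(f;\xi)=\varepsilon(h)E(hf;h\xi).$$
The diagonal torus of $G(\Q)$ fixes $E$, since it is generated by the torus of $\GL_2(\Q)$ and by scalars. Let $\iota$ be the transposition on $V$. It fixes $(u_1,v_1)$ and sends $(u_2,v_2)$ to $(-v_2,-u_2)$. By \eqref{flat-eq}, \eqref{func-eq} and \eqref{hom-eq},
\begin{equation}\label{iota-eq}
E(\iota f;\iota\xi)=-E(f;\xi).
\end{equation}

Conjugation by $\iota$ interchanges the two copies of $\SL_2$ in $G$. Therefore the two-term relation and the three-term relation \eqref{Manin-eq}, which we know for the first copy, hold for the second as well. Recall that $\St_2$ is the space of divisors of degree zero on ${\mathbb P}^1(\Q)$. Put $s_0=([0]-[\infty])^{\ot2}$. The group $G(\Q)$ acts transitively on configurations of three distinct points on one projective line and two on the other. It follows that the rule $h^{-1}s_0\mapsto E|h$ extends to a linear map on $\St_2\ot\St_2$. Taking the coefficients of degree $k-2$ in $\xi$, we get an $\SL_2(\Z)$-equivariant surjection
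$$C:=\bigl(\St_2\ot\St_2\ot\Sch(V)\ot\Sym^{k-2}V_\C\ot\varepsilon\bigr)_{G(\Q)}\to\gr_{2,k}.$$

We can view $\St_2\ot\St_2$ as a space of divisors on the set of isotropic lines in $V$, so that all similitudes of $V$ act on it. Then $\iota$ fixes $s_0$ and acts on $C$. By \eqref{iota-eq}, our surjection factors through the $(-1)$-eigenspace of $\iota$.

Consider also the involution $\kappa:\xi\mapsto\xi d$, where $d=\diag(1,-1)$. It acts on $C$ as well. On $\Sch^{\ot2}$ it is induced by the reflection $\la_1+\la_2\tau\mapsto-\la_1+\la_2\tau$, so it preserves $C^{\Ga(N)}$. Now $(\iota\kappa)^2=(d,d)$ and $\varepsilon(d,d)=-1$. Thus $\kappa$ anticommutes with $\iota$ on $C$, and interchanges its two eigenspaces. We conclude that
\begin{equation}\label{half-eq}
\dim(\gr_{2,k})^{\Ga(N)}\le\tfrac12\dim C^{\Ga(N)}.
\end{equation}

Let $W_j$ be the $j$th symmetric power of the standard representation of $\GL_2$. Then $\Sym^{k-2}V_\C$ is the sum of the self-dual $G$-modules $W_j\boxtimes W_j^*$ with $j\le k-2$, $j\equiv k\pmod 2$. Accordingly $C=\bigoplus C_j$, and it remains to prove that
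\begin{equation}\label{Cj-eq}
\dim C_j^{\Ga(N)}\le2\dim S_{j+2}(\Ga(N)).
\end{equation}

\medskip

\noindent
{\it Step 2. Modular symbols for $G$}. Define the space $\MS_G$ as in Sec.\ \ref{symb-sec}, using the group $G$, the module $\St_2\ot\St_2$, and the coefficients $(W_j\boxtimes W_j^*)\ot\varepsilon$. By Frobenius reciprocity,
$$C_j^*=\Hom_{G(\Af)}(\Sch(V),\MS_G).$$
Put $D=\MS(W_j)$ and $D'=\MS(W_j^*\ot\sgn(\det))$. Let $Y$ be the group of characters of the compact group $\Af^*/\Q^*$, that is, of even Dirichlet characters. An element $\eta\in Y$ acts on $D\ot D'$ as multiplication by $\eta(\det g_1/\det g_2)$. This action commutes with $G(\Af)$. We claim that restriction to $G(\Af)$ identifies the coinvariants $(D\ot D')_Y$ with $\MS_G$.

Indeed, let $K\sub\GL_2(\wh\Z)^2$ be a principal congruence subgroup of level at least $3$. The only rational value of $\det g_1/\det g_2$ on $K$ is $1$. Hence an element of $\MS_G$ fixed by $K\cap G(\Af)$ extends uniquely to a $K$-invariant equivariant function on the open subgroup $\GL_2(\Q)^2G(\Af)K$. Extending further by zero, we see that restriction is surjective. The characteristic function of this open subgroup is an average of elements of $Y$. So the kernel of restriction is spanned by the images of the operators $\eta-1$, as claimed.

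Decompose $D=\bigoplus D[\pi]$ and $D'=\bigoplus D'[\pi']$ into generalized eigenspaces, indexed by eigensystems. The group $Y$ acts on the eigensystems by twisting, and this action is free. For those of Borel type this is clear. For cuspidal ones it holds because a nontrivial character fixing a newform of weight at least $2$ belongs to an imaginary quadratic field \cite{Ribet}. Therefore, as a $G(\Af)$-module,
\begin{equation}\label{MSG-eq}
\MS_G\simeq\bigoplus_{(\pi,\pi')\bmod Y}D[\pi]\ot D'[\pi'].
\end{equation}

The same argument, together with strong approximation, identifies $D_Y$ with the limit of the groups $H^1_c(\Ga(M),W_j)$. For a cuspidal eigensystem we denote the irreducible representation $D[\pi]$ simply by $\pi$. Then the Eichler-Shimura isomorphism gives
\begin{equation}\label{ES-eq}
\sum_{\pi\text{ cuspidal}\bmod Y}\dim\pi^{\Ga(N)}=2\dim S_{j+2}(\Ga(N)).
\end{equation}

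\medskip

\noindent
{\it Step 3. Matching of eigensystems}. Let $\beta:\Sch(V)\to D[\pi]\ot D'[\pi']$ be $G(\Af)$-equivariant, and let $\beta(f)\ne0$. For almost all $p$ the component of $f$ at $p$ is $f_p=\one_{\Mat_2(\Z_p)}$, and $\beta(f)$ is fixed by $\GL_2(\Z_p)^2$. Let $T_i$ and $T'_i$ be the Hecke operators at $p$ for the two copies of $\GL_2$. Then
$$T_2T_2'f_p=f_p,\qquad T_1f_p=T'_1(T'_2)^{-1}f_p.$$
In the second equality both sides are supported on $\Mat_2(\Z_p)$, and they take the values $0$, $1$, $p+1$ on matrices of rank $2$, $1$, $0$ modulo $p$. So $f$ is killed by
$$T_2T_2'-1\qquad\text{and}\qquad T_2^{-1}\bigl(T_1-T_1'(T_2')^{-1}\bigr)^2.$$
These two operators are combinations of cosets having representatives in $G(\Q_p)$. Hence they kill $\beta(f)$. This means that if $\pi$ has the roots $\alpha_1,\alpha_2$, then $\pi'$ has the roots $p/\alpha_1$, $p/\alpha_2$. In other words, $\pi'$ is contragredient to $\pi$.

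Suppose that $\pi$ is of Borel type. By \eqref{Borel-eq}, its roots are $p^{j+1}\chi_1(p)$ and $\chi_2(p)$, with $\chi_2$ even. Then the roots of $\pi'$ have different absolute values, so $\pi'$ is also of Borel type. Its roots are $p\chi_1'(p)$ and $p^{-j}\chi_2'(p)$, with $\chi_1'$ odd. This contradicts the equality $\chi_1'=\chi_2^{-1}$. Thus $\pi$ is cuspidal and, by strong multiplicity one, $D'[\pi']\simeq\pi^\vee$.

\medskip

\noindent
{\it Step 4. The count}. The space $\Hom_{G(\Af)}(\Sch(V),\pi\boxtimes\pi^\vee)$ is dual to the $G(\Af)$-coinvariants of $\Sch(V)\ot(\pi^\vee\boxtimes\pi)$. These coinvariants are a quotient of the restricted tensor product of the modules $\vartheta(\pi_p)$, taken with respect to $\SL_2(\Z_p)$-fixed vectors. By Lemma \ref{theta-lem}, their $\Ga(N)$-invariants have dimension at most $\dim\pi^{\Ga(N)}$. Together with \eqref{MSG-eq}, Step 3 and \eqref{ES-eq}, this proves \eqref{Cj-eq}.
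\ed

\subsection{Single series}

For $N\ge3$ let $\nu$ be the number of cusps of $\Ga(N)$. It is half the number of primitive vectors in $(\Z/N)^2$.

\begin{lem}\label{one-lem}
Put $\nu_1=\nu/2$, and $\nu_l=\nu$ for $l\ge2$. Then
$$\dim(\gr_{1,k})^{\Ga(N)}\le\sum_{1\le l\le k,\ l\equiv k\,(2)}\nu_l.$$
\end{lem}

\Pf . By \eqref{func-eq}, the space $\gr_{1,k}$ is spanned by the $g_{a,b}(\vp)$ with $a+b+1=k$ and $l:=b-a+1\ge1$. By \eqref{hom-eq}, the map $g_{a,b}$ factors through the largest quotient $\Sch_l$ of $\Sch$ on which every $c\in\Q^*$ acts as $c^{-l}$.

This quotient is the direct sum of the $\theta$-coinvariants of $\Sch$, over the characters $\theta$ of $\Af^*$ that extend $c\mapsto c^{-l}$. Each summand is a restricted tensor product of local coinvariants. We have $|\theta_p(p)|=p^{-l}\ne1$. So in the local coinvariants every function is proportional to its difference with its dilation by $p$, and this difference vanishes near the origin. Hence the local coinvariants are a quotient of the space of functions on primitive vectors in $\Z_p^2$ on which $\Z_p^*$ acts by $\theta_p$. Summing over $\theta$, we see that $\dim\Sch_l^{\Ga(N)}$ is at most the dimension of the space of functions of parity $(-1)^l$ on primitive vectors modulo $N$. This dimension is $\nu$.

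For $l=1$ the Fourier transform induces an involution of $\Sch_1$, and $g_{a,a}$ factors through its $(+1)$-eigenspace. The reflection $\kappa(\la_1+\la_2\tau)=-\la_1+\la_2\tau$ satisfies $\wh{\kappa\vp}(\mu)=\wh\vp(-\kappa\mu)$, so it anticommutes with this involution. Thus the eigenspace accounts for half of $\Sch_1^{\Ga(N)}$.
\ed

\subsection{Completeness of the relations}

\mbox{}

\medskip

\noindent
{\it Proof of Theorem A}. We will show that the homomorphism $\rho$ from $R=\RR[e]$ to functions of $\tau$, with $\rho(e)=e_2^*$, is injective. Nearly holomorphic modular forms of different weights are linearly independent. So it is enough to consider the spaces $R_k^{\Ga(N)}$, where $k\ge1$ and $N\ge3$. Taking $\Ga(N)$-invariants is exact on our modules. Hence Propositions \ref{three-prop} and \ref{two-prop} and Lemma \ref{one-lem} give
\begin{equation}\label{upper-eq}
\dim R_k^{\Ga(N)}\le\sum_{1\le l\le k,\ l\equiv k\,(2)}\nu_l+\sum_{2\le l\le k,\ l\equiv k\,(2)}\dim S_l(\Ga(N)).
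\end{equation}

Let $\MM(N)$ be the algebra generated by the functions $Z(z)$ with $z\in\Om[N]$. Its part of weight $1$ is the space of Eisenstein series of level $N$, which has dimension $\nu/2$. By \cite[Thm.\ 5.1]{KM}, its part of weight $l\ge2$ is the whole of $M_l(\Ga(N))$. This space has dimension $\dim S_l(\Ga(N))+\nu$ for $l\ge3$, and $\dim S_2(\Ga(N))+\nu-1$ for $l=2$. The part of weight $0$ has dimension $1$.

Since $e_2^*$ is transcendental over holomorphic functions, $\rho(R_k^{\Ga(N)})$ contains the direct sum
$$\bigoplus_{r\ge0}(e_2^*)^r\,\MM(N)_{k-2r}.$$
Its dimension is exactly the right-hand side of \eqref{upper-eq}. Hence $\rho$ is injective on $R_k^{\Ga(N)}$. Finally, $\rho(\RR)=\bigcup_N\MM(N)=\MM$.
\ed

\noindent
{\it Proof of Corollary B}. (i) By Lemma \ref{five-lem}, the relations \eqref{R3} express each $\wp_z$ as a quadratic form in the generators of weight $1$. After eliminating the $\wp_z$, all the relations of Theorem A have degree at most $2$.

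\noindent
(ii) Let $R'$ be the graded algebra generated by symbols $g_{a,b}(\vp)$, linear in $\vp\in\Sch$, subject to \eqref{hom-eq}, \eqref{func-eq} and \eqref{ainf-eq}, where $g_{a,b}(z)=g_{a,b}(\one_{z+\La})$. We have to show that $R'$ maps injectively to functions. Put
$$Z_z=g_{0,0}(z),\qquad\wp_z=g_{0,0}(z)^2-2g_{1,0}(z),\qquad e=-g_{0,1}(0).$$
The linear relations give \eqref{R1} and \eqref{R2}, and \eqref{ainf-eq} with $a=b=0$ gives \eqref{R3}. So we have a homomorphism $R\to R'$. Lemma \ref{rigid-lem}(i), applied to the images of the $g_{a,b}(z)$ in $R'_+/(R'_+)^2$, shows that it is surjective. By \eqref{low-eq}, its composition with the map to functions is $\rho$, which is injective.
\ed

\noindent
{\it Proof of Theorem C}. Let $R^{(n)}$ be the algebra with the presentation stated in the theorem, with one more free generator $e$. We prove by induction on $n$ that it maps injectively to functions. For $n=0$ it equals $R$, by \eqref{dist-eq}.

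Proposition \ref{exist-prop} gives a Fay system on $\Om_n$ with values in $R^{(n)}$, which extends the image of the system on $\Om_{n-1}$. The right-hand side of \eqref{dist-eq} is another Fay system on $\Om_n$. It has the same $g_{0,0}$, by the distribution relations, and it agrees with the first one at $z=0$, by Lemma \ref{lin-lem}. So by Lemma \ref{rigid-lem}(ii), the identity \eqref{dist-eq} holds for all $z\in\Om_n$.

Let $P\in R^{(n)}$. By \eqref{odd-eq} and \eqref{dist-eq}, for $t=t_n/M$ with $M$ sufficiently divisible, $P$ is a polynomial over $R^{(n-1)}$ in the elements $g_{a,b}(t+u)$, where $u\in\Om_{n-1}$. By \eqref{Fay2-eq}, a product of two such elements is an $R^{(n-1)}$-linear combination of them and of $1$. Hence $P$ itself is such a linear combination. It remains to check that for a fixed lattice and distinct points $u\in\C/\La$, the functions $1$ and $g_{a,b}(t+u)$ of $t$ are linearly independent.

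The series $\exp(-yZ(t))\Th_{t+u}(x,y)$ has coefficients meromorphic in $t$. Therefore
$$g_{a,b}(t+u)=\de_{b,0}\frac{Z(t)^{a+1}}{(a+1)!}+m_{u,b}(t)\frac{Z(t)^a}{a!}+\cdots,$$
where the dots stand for lower powers of $Z(t)$ with meromorphic coefficients. Here $m_{u,0}=Z(t+u)-Z(t)$, and for $b\ge1$ the only pole of $m_{u,b}$ is a pole of order $b+1$ at $t=-u$. The function $Z(t)$ is transcendental over meromorphic functions. Given a linear relation, let $c_{u,b}$ be the coefficients of the terms with the largest $a$. Looking at $Z(t)^{a+1}$ and $Z(t)^a$, we find that $\sum_uc_{u,0}=0$ and that $\sum c_{u,b}m_{u,b}$ is constant. Comparing the polar parts we get $c_{u,b}=0$, as required.
\ed

\begin{rem}
Let us explain why one level is not enough. Let $\RR(p)$ be the algebra defined by the generators and relations of Theorem A that involve only $\Om[p]$, where $p$ is an odd prime. In the definition of $C$ for $k=2$, replace $\Sch(V)$ by the space of functions on $\Mat_2(\F_p)$, and $G(\Q)$ by $G(\Z)$. Call the result $C(p)$. Send $Z_zZ_{z'}$ to the class of $s_0\ot\de^\flat_{z,z'}$, where $\de^\flat_{z,z'}$ is the finite partial Fourier transform of the delta-function. Send $\wp_z$ to the image of $Z_z^2$. Reading Step 1 of Proposition \ref{two-prop} backwards, we get a surjection from $\RR(p)_2$ onto the $(-1)$-eigenspace of $\iota$, which is half of $C(p)$.

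Let $H=S_2(\Ga(p))\oplus\ov{S_2(\Ga(p))}$ be the interior cohomology. The element $(d,d)$ permutes the four summands of $H\ot H$ freely. So $\dim C(p)$ is at least half the dimension of the space of $\SL_2(\F_p)^2$-equivariant maps $\Mat_2(\F_p)\to H\ot H$. Each nonzero square value of the determinant contributes $\dim\End_{\SL_2(\F_p)}(H)$ to this dimension, and by the Cauchy-Schwarz inequality this is at least $(\dim H)^2/|\SL_2(\F_p)|$. Since $\dim H\sim p^3/12$, we see that $\dim\RR(p)_2$ grows like $p^4$, whereas $\dim M_2(\Ga(p))$ grows like $p^3$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{BI} H.~Bachmann, J.-W.~van Ittersum, {\it An elementary proof that the space of modular forms is spanned by products of at most two Eisenstein series}, arXiv:2611.36045.
\bibitem{BK} K.~Bannai, S.~Kobayashi, {\it Algebraic theta functions and the $p$-adic interpolation of Eisenstein-Kronecker numbers}, Duke Math. J. 153 (2010), 229--295.
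\bibitem{BCG} N.~Bergeron, P.~Charollois, L.~Garc\'ia, {\it Transgressions of the Euler class and Eisenstein cohomology of $\GL_N(\Z)$}, Jpn. J. Math. 15 (2020), 311--379.
\bibitem{BS} A.~Borel, J.-P.~Serre, {\it Corners and arithmetic groups}, Comment. Math. Helv. 48 (1973), 436--491.
\bibitem{BG} L.~Borisov, P.~Gunnells, {\it Toric modular forms and nonvanishing of $L$-functions}, J. Reine Angew. Math. 539 (2001), 149--165.
\bibitem{BGP} L.~Borisov, P.~Gunnells, S.~Popescu, {\it Elliptic functions and equations of modular curves}, Math. Ann. 321 (2001), 553--568.
\bibitem{Bran} R.~Branchereau, {\it Theta correspondence and the Borisov-Gunnells relations}, arXiv:2602.01473.
\bibitem{Gon} A.~Goncharov, {\it Multiple polylogarithms, cyclotomy and modular complexes}, Math. Res. Lett. 5 (1998), 497--516.
\bibitem{HR} G.~Harder, A.~Raghuram, {\it Eisenstein cohomology for $\GL_N$ and the special values of Rankin-Selberg $L$-functions}, Ann. of Math. Studies 203, Princeton Univ. Press, 2020.
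\bibitem{HST} M.~Hirose, N.~Sato, K.~Tasaka, {\it Eisenstein series identities based on partial fraction decomposition}, Ramanujan J. 38 (2015), 455--463.
\bibitem{JS} H.~Jacquet, J.~Shalika, {\it On Euler products and the classification of automorphic forms II}, Amer. J. Math. 103 (1981), 777--815.
\bibitem{KS} B.~Kahn, F.~Sun, {\it On universal modular symbols}, arXiv:1407.0475.
\bibitem{KM} K.~Khuri-Makdisi, {\it Moduli interpretation of Eisenstein series}, Int. J. Number Theory 8 (2012), 715--748.
\bibitem{LS} R.~Lee, R.~Szczarba, {\it On the homology and cohomology of congruence subgroups}, Invent. Math. 33 (1976), 15--53.
\bibitem{LP} Y.~Lekili, A.~Polishchuk, {\it A modular compactification of ${\mathcal M}_{1,n}$ from $A_\infty$-structures}, J. Reine Angew. Math. 755 (2019), 151--189.
\bibitem{MW} C.~M{\oe}glin, J.-L.~Waldspurger, {\it Le spectre r\'esiduel de $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989), 605--674.
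\bibitem{Pasol} V.~Pa\c{s}ol, {\it An Eisenstein-Kronecker modular symbol and Beilinson-Kato distributions}, arXiv:math/0611704 (revised version of {\it A modular symbol with values in cusp forms}, 2006).
\bibitem{P-EK} A.~Polishchuk, {\it $A_\infty$-algebras associated with elliptic curves and Eisenstein-Kronecker series}, Selecta Math. 24 (2018), 563--589.
\bibitem{RX} M.~Raum, J.~Xia, {\it All modular forms of weight $2$ can be expressed by Eisenstein series}, Res. Number Theory 6 (2020); arXiv:1908.03616.
\bibitem{Ribet} K.~Ribet, {\it Galois representations attached to eigenforms with Nebentypus}, in {\it Modular functions of one variable V}, Lecture Notes in Math. 601, Springer, 1977.
\bibitem{Shimizu} H.~Shimizu, {\it Theta series and automorphic forms on $\GL_2$}, J. Math. Soc. Japan 24 (1972), 638--683.
\bibitem{Weil} A.~Weil, {\it Elliptic functions according to Eisenstein and Kronecker}, Springer, 1976.
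\bibitem{YZZ} X.~Yuan, S.-W.~Zhang, W.~Zhang, {\it The Gross-Zagier formula on Shimura curves}, Ann. of Math. Studies 184, Princeton Univ. Press, 2013.
\bibitem{Zagier} D.~Zagier, {\it Periods of modular forms and Jacobi theta functions}, Invent. Math. 104 (1991), 449--465.
\end{thebibliography}

\end{document}
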